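# Optimal Decentralized Composite Optimization under Global Smoothness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study decentralized composite optimization in which the average loss is convex and $L$-smooth, while each local loss is only $M$-smooth and may be nonconvex. Let the objective be $\mu$-strongly convex, and let $\chi$ be the inverse spectral gap of the network. We give an algorithm that needs $O(\sqrt{L/\mu}\log\frac1\epsilon)$ gradient calls per agent and $O(\sqrt{\chi L/\mu}\,\log\frac{2M}{L}\log\frac1\epsilon)$ communication rounds. Both bounds are optimal. They remove the factor $\log(L/\mu)$ from the best previous communication bound, as conjectured by Ye, Luo, Zhou and Zhang. We also obtain the optimal bounds for $\mu=0$, and we match the known lower bound for time-varying networks. For convex local losses, the algorithm is deterministic and gossips one vector per round. For nonconvex local losses, it is randomized, uses a spanning tree, and sends $O(\log m)$ vectors per message on a static network of $m$ agents.

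## 1 Introduction

We consider $m$ agents on a connected undirected network who jointly minimize

$$F(x)=f(x)+g(x),\qquad f(x)=\frac1m\sum_{i=1}^m f_i(x).\tag{1}$$

Agent $i$ has access to $\nabla f_i$ and to the proximal operator of the convex function $g$, and it can talk only to its neighbors. Two smoothness constants describe the problem: the constant $L$ of the average $f$, and a common constant $M\ge L$ of the functions $f_i$. A centralized method depends only on $L$. The ratio $M/L$ can be as large as $m$ for convex $f_i$, and it is unbounded otherwise. We write $\mu$ for the strong convexity constant, $\kappa=L/\mu$, and $\chi=1/(1-\lambda_2(W))$, where $W$ is the mixing matrix.

In terms of the local constant $M$, the complexity of (1) is known. For smooth objectives, Scaman et al. (2017) determined the optimal number of communication rounds, and Kovalev et al. (2020) attained it together with the optimal number of gradient calls. Ye and Chang (2023) extended this to composite objectives with convex $f_i$. Their method ODAPG takes $O(\sqrt{M/\mu}\log\frac1\epsilon)$ gradient calls and $O(\sqrt{\chi M/\mu}\log\frac1\epsilon)$ rounds.

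In terms of the global constant $L$, a gap has remained. Scaman et al. (2017) observed that averaging along a spanning tree gives $O(D\sqrt\kappa\log\frac1\epsilon)$ rounds, where the diameter $D$ can be of order $\sqrt\chi\log m$. They asked whether a rate close to $\sqrt{\chi\kappa}\log\frac1\epsilon$ is possible. The methods Mudag and ProxMudag of Ye et al. (2023) allow nonconvex $f_i$ and take

$$O\Big(\sqrt{\chi\kappa}\,\Big(\log\frac{2M}L+\log\kappa\Big)\log\frac1\epsilon\Big)$$

rounds. Their authors conjectured that the term $\log\kappa$ can be removed.

The other term is necessary. Yarmoshik and Klimenko (2026) report that a 2026 note announced the lower bound $\Omega(\sqrt{\chi\kappa}\log\frac ML\log\frac1\epsilon)$. They prove the corresponding bound for time-varying networks, with $\chi$ in place of $\sqrt\chi$. To our knowledge, no earlier algorithm matches either bound, even for convex $f_i$.

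In this paper we close both gaps. The table compares the results for static networks and omits a common factor $\log\frac1\epsilon$.

| Method | $f_i$ | Gradient calls | Rounds | Vectors per message |
|---|---|---|---|---|
| ODAPG | convex | $\sqrt{M/\mu}$ | $\sqrt{\chi M/\mu}$ | 1 |
| ProxMudag | arbitrary | $\sqrt\kappa$ | $\sqrt{\chi\kappa}\log(2M\kappa/L)$ | 1 |
| **Theorem 1** | convex | $\sqrt\kappa$ | $\sqrt{\chi\kappa}\log(2M/L)$ | 1 |
| **Theorem 2** | arbitrary | $\sqrt\kappa$ | $\sqrt{\chi\kappa}\log(2M/L)$ | $O(\log m)$ |
| Lower bound | convex | $\sqrt\kappa$ | $\sqrt{\chi\kappa}\log(2M/L)$ | unrestricted |

Theorem 1 improves the main theorem of Ye and Chang, and it recovers their complexities when $M=L$. Theorem 2 also drops the convexity of the $f_i$. It determines the round complexity in the model in which the lower bounds are proved, where message length is not charged. Both theorems include the case $\mu=0$.

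Our algorithm is the iteration of Ye and Chang with the proximal step replaced by dual averaging (Tseng, 2008; see Liu et al., 2021, for decentralized dual averaging with tracking). For convex $f_i$, we absorb the tracking error into a Bregman term, following Li and Lin (2021) and Ye and Chang. The recursions are closed by a small-gain argument, as in Nedić et al. (2017).

For nonconvex $f_i$, we introduce a gradient estimator that starts averaging each gradient before its query point is known. It draws on pipelined gossip (Ying et al., 2018), on the one-step momentum prediction of Kluger et al. (2026), and on randomized telescoping sums (Rhee and Glynn, 2015).

## 2 Notation and Assumptions

Bold letters denote $m\times d$ matrices whose $i$-th row belongs to agent $i$. The mean row of $\mathbf x$ is $\bar x$. We put

$$J=\tfrac1m\mathbf 1\mathbf 1^\top,\qquad \Pi=I-J,\qquad |\mathbf x|^2=\frac1m\sum_i\|\mathbf x^{(i)}\|^2 .$$

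Thus $|\mathbf x-\mathbf 1v|^2=|\Pi\mathbf x|^2+\|\bar x-v\|^2$ for every row vector $v$. The matrix $\nabla\mathbf f(\mathbf x)$ has rows $\nabla f_i(\mathbf x^{(i)})$. The map $\operatorname{prox}_{\gamma g}(v)=\arg\min_u\{\gamma g(u)+\frac12\|u-v\|^2\}$ is applied row by row.

**Assumption 1.** The function $f$ is convex, $\nabla f$ is $L$-Lipschitz, and each $\nabla f_i$ is $M$-Lipschitz, where $M\ge L>0$.

**Assumption 2.** The function $g$ is proper, closed and $\mu$-strongly convex, with $0\le\mu\le L$. The function $F$ attains its minimum $F^*$ at a point $x^*$.

**Assumption 3.** The matrix $W$ is symmetric, and its off-diagonal entries vanish outside the edges of the network. It satisfies $0\preceq W\preceq I$ and $\operatorname{null}(I-W)=\operatorname{span}(\mathbf 1)$.

The next assumption is used only in Theorem 1. It holds with $\nu=0$ when the $f_i$ are convex. Positive values of $\nu$ are needed in Section 3.3.

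**Assumption 4.** For some $\nu\ge0$, every $f_i+\frac\nu2\|\cdot\|^2$ is convex and $f$ is $5\nu$-strongly convex.

All agents start from a common point $x_0$. We define

$$Q=\frac ML,\qquad R=\|x_0-x^*\|,\qquad \zeta=|\Pi\nabla\mathbf f(\mathbf 1x_0)|,\qquad \bar R^2=R^2+\frac{\zeta^2}{M^2},$$

and we fix

$$\rho=\frac1{40Q},\qquad K=\Big\lceil\tfrac12\sqrt\chi\,\log(80Q)\Big\rceil .$$

The scaled Chebyshev polynomial of degree $K$ equals $1$ at $1$ and is bounded in absolute value by $2e^{-2K/\sqrt\chi}$ on $[0,\lambda_2(W)]$. Evaluating it at $W$ gives a matrix $P$ that can be applied in $K$ rounds and satisfies

$$PJ=JP=J,\qquad \|P-J\|_2\le\rho.\tag{2}$$

## 3 Decentralized Accelerated Dual Averaging

### 3.1 Algorithm Description

Let $A_0=0$. For $t\ge1$, define $a_t>0$ by

$$8La_t^2=A_t\sigma_{t-1},\qquad A_t=A_{t-1}+a_t,\qquad \sigma_t=1+\mu A_t,\tag{3}$$

and put $\tau_t=a_t/A_t$.

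> **Algorithm 1.** Set $\mathbf y_0=\mathbf z_0=\mathbf 1x_0$. For $t=1,\dots,T$:
>
> 1. $\mathbf x_t=(1-\tau_t)\mathbf y_{t-1}+\tau_t\mathbf z_{t-1}$.
> 2. Compute $\mathbf S_t$ by Estimator I or Estimator II.
> 3. $\mathbf z_t=P\operatorname{prox}_{A_tg}(\mathbf 1x_0-\mathbf S_t)$.
> 4. $\mathbf y_t=P\big((1-\tau_t)\mathbf y_{t-1}+\tau_t\mathbf z_t\big)$.

Each row of $\mathbf S_t$ estimates $S_t^\circ=\sum_{s\le t}a_sG_s$, where the vector $G_s$ depends on the estimator.

**Estimator I (tracking).** Here $G_t$ is the mean row of $\nabla\mathbf f(\mathbf x_t)$. Set $\mathbf s_1=P\nabla\mathbf f(\mathbf x_1)$, $\mathbf S_0=0$, and

$$\mathbf s_t=P\big(\mathbf s_{t-1}+\nabla\mathbf f(\mathbf x_t)-\nabla\mathbf f(\mathbf x_{t-1})\big)\quad(t\ge2),\qquad \mathbf S_t=P(\mathbf S_{t-1}+a_t\mathbf s_t).$$

The error of tracking is driven by the gradient difference between consecutive query points. For convex $f_i$, a Bregman divergence controls this difference. For nonconvex $f_i$, it is controlled only by the length of the whole step, including momentum, and this is too large for the accelerated analysis. Momentum, however, is predictable. The second estimator therefore tracks the differences between consecutive *predictions of the same query point*.

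**Estimator II (prefetching).** Here $G_s=\nabla f(\bar x_s)$. Fix a shortest-path spanning tree, which breadth-first search builds in $O(D)$ rounds. A *tree average* delivers the exact mean of $m$ local vectors to all agents within $2D$ rounds.

If $D\le12K$, we compute $\bar x_t$ and $G_t$ by tree averages in every iteration and set $\mathbf S_t=\mathbf 1S_t^\circ$.

Otherwise, let $H=\lceil D/(12K)\rceil$. We append $24K$ rounds to every iteration, during which all pending tree averages advance. A tree average started in iteration $r$ is then available at the beginning of iteration $r+H$. For each $s\in\{1,\dots,T\}$, put $r_s=\max\{1,s-H\}$ and maintain the following quantities.

- **Guesses of $\bar x_s$.** In iteration $r$, form
$$\mathbf x_{s,r}=\begin{cases}\frac{A_{r-1}}{A_s}\mathbf y_{r-1}+\big(1-\frac{A_{r-1}}{A_s}\big)\mathbf z_{r-1},& r_s\le r\le s,\\[2pt] P\mathbf x_{s,r-1},& s<r<s+2H.\end{cases}$$
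In particular, $\mathbf x_{s,s}=\mathbf x_s$ and $\mathbf x_{s,1}=\mathbf 1x_0$.

- **A base gradient.** Let $b_s$ be the mean row of $\nabla\mathbf f(\mathbf x_{s,r_s})$. If $r_s=1$, then $b_s=\nabla f(x_0)$, which is computed once before iteration 1. Otherwise, its tree average starts in iteration $s-H$. In both cases $b_s$ is known in iteration $s$.

- **Sampled corrections.** In iteration $r$, each agent $i$ independently draws one integer $k_r^i$, shared by all indices $s$, with $\Pr(k_r^i=k)=p_k:=2^{-|k|}/3$. Start from $\mathbf q_{s,r_s}=0$. For $r_s<r<s+2H$, define
$$\boldsymbol\Delta_{s,r}=\nabla\mathbf f(\mathbf x_{s,r})-\nabla\mathbf f(\mathbf x_{s,r-1}),\qquad \widetilde{\boldsymbol\Delta}_{s,r}^{(i)}=\frac{\mathbb 1\{k_r^i=r-s\}}{p_{r-s}}\boldsymbol\Delta_{s,r}^{(i)},$$
$$\mathbf q_{s,r}=P\big(\mathbf q_{s,r-1}+\widetilde{\boldsymbol\Delta}_{s,r}\big).$$
Agent $i$ evaluates a correction only for the index $s=r-k_r^i$.

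- **The exact gradient.** One tree average delivers $\bar x_s$ in iteration $s+H$. A second one delivers $G_s$ in iteration $s+2H$.

The estimate is

$$\mathbf S_t=\sum_{1\le s\le t-2H}a_s\mathbf 1G_s+\sum_{\max\{0,t-2H\}<s\le t}a_s(\mathbf 1b_s+\mathbf q_{s,t}).\tag{4}$$

If $H>T$, the only tree average used in (4) is $\nabla f(x_0)$. In that case we skip the tree and replace every $\mathbf 1b_s$ by $P^T\nabla\mathbf f(\mathbf 1x_0)$, where $P^T$ is the $T$-th power of $P$. We call this the *gossip start*.

### 3.2 Main Results

We measure the error by

$$\mathcal E_T=F(\bar y_T)-F^*+L|\Pi\mathbf y_T|^2 .$$

For $\mu>0$, it also bounds the distance to the solution, since $|\mathbf y_T-\mathbf 1x^*|^2\le2\mathcal E_T/\mu$.

**Theorem 1.** *Under Assumptions 1–4, Algorithm 1 with Estimator I satisfies*

$$\mathcal E_T\le\frac{\bar R^2}{2A_T}.$$

*Each agent makes $T$ gradient calls and $T$ proximal calls. The algorithm takes $4KT$ rounds, and every message is a single vector.*

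**Theorem 2.** *Under Assumptions 1–3, Algorithm 1 with Estimator II satisfies*

$$\mathbb E\,\mathcal E_T\le\frac{\bar R^2}{2A_T}.$$

*Each agent makes at most $4T$ gradient calls and $T$ proximal calls. The algorithm takes $O(KT)$ rounds, and every message contains $O(1+\log m)$ vectors. With $O(D)$ additional rounds, $\bar R$ can be replaced by $R$ and every agent can output $\bar y_T$.*

To state the complexities, let

$$N_\epsilon=\begin{cases}\sqrt{L\bar R^2/\epsilon},&\mu\bar R^2\le\epsilon,\\[2pt] \sqrt{L/\mu}\,\log(e\mu\bar R^2/\epsilon),&\mu\bar R^2>\epsilon.\end{cases}$$

**Corollary 3.** *Let $0<\epsilon\le L\bar R^2$. In the setting of either theorem, (expected) error at most $\epsilon$ is reached with*

$$O(N_\epsilon)\ \text{ gradient calls per agent and }\ O\Big(N_\epsilon\sqrt\chi\,\log\frac{2M}L\Big)\ \text{ rounds.}$$

*Proof.* Lemma 1 below gives $A_t\ge t^2/(32L)$, which settles the first case in the definition of $N_\epsilon$. In the second case, it gives $A_t\ge1/\mu$ after $O(\sqrt{L/\mu})$ iterations. Each further iteration multiplies $A_t$ by at least $1+\sqrt{\mu/(8L)}$. ∎

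**Remark 1.** The gradient bound is the optimal centralized one (Nesterov, 2004). The round bound is optimal for linear-span methods whenever $\chi\ge64$ and $\epsilon/(L\bar R^2)$ is below an absolute constant. For $\mu>0$, this is the announced lower bound mentioned in the introduction. Appendix A gives a short proof that also covers $\mu=0$.

### 3.3 Extension

**Strong convexity in the smooth part.** Suppose that $f$ is $\mu_f$-strongly convex and $g$ is merely convex. Put $\nu=\mu_f/6$, subtract $\frac\nu2\|\cdot\|^2$ from each $f_i$, and add it to $g$. This changes neither $F$ nor $\zeta$. Assumptions 1 and 2 then hold with constants $L$, $2M$ and $\mu=\nu$. If the original $f_i$ are convex, Assumption 4 holds as well. Hence Corollary 3 applies with condition number $L/\mu_f$, and no individual $f_i$ needs to be strongly convex.

**Time-varying networks.** Suppose that the rounds use a fixed sequence of matrices, each satisfying Assumption 3 with spectral gap at least $1/\chi$.

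**Theorem 4.** *On such a network, the error bounds and oracle counts of Theorems 1 and 2 hold with $O(T\chi\log(2M/L))$ rounds. For Estimator II, no bound on message length is claimed.*

This matches the lower bound of Yarmoshik and Klimenko (2026). The proof is in Section 4.4.

## 4 Convergence Analysis

We first prove an inequality that holds for any estimator. We then bound the consensus errors and treat the two estimators in turn.

### 4.1 Analysis Related to Nesterov's Acceleration

**Lemma 1.** *The sequence $a_t$ is increasing, and $\tau_t$ is decreasing. We have $A_1=1/(8L)$ and $A_t\ge t^2/(32L)$. For $t\ge2$,*

$$\big(1+\sqrt{\mu/(8L)}\big)A_{t-1}\le A_t\le4A_{t-1}.$$

*Proof.* The monotonicity of $a_t$ and the value of $A_1$ follow from (3). We have $\tau_1=1$, and for $t\ge2$,

$$\frac{\tau_t^2}{1-\tau_t}=\frac{1/A_{t-1}+\mu}{8L}\le\frac98 .$$

The middle expression decreases in $t$. So $\tau_t$ decreases and is at most $3/4$ for $t\ge2$, which gives $A_t\le4A_{t-1}$. Finally, (3) gives $a_t\ge\sqrt{\mu/(8L)}\,A_{t-1}$ and $\sqrt{A_t}-\sqrt{A_{t-1}}\ge a_t/(2\sqrt{A_t})\ge1/\sqrt{32L}$. ∎

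For a nonnegative, possibly random sequence $c_1,\dots,c_T$, extended by zero to $t\le0$, write

$$[c]=\Big(\sum_{t=1}^TA_t\,\mathbb Ec_t^2\Big)^{1/2}.$$

By Lemma 1, delaying a sequence by $j$ steps multiplies this norm by at most $2^j$. Since $\rho\le1/4$, it follows that

$$c_t\le\rho c_{t-1}+e_t\ \text{ for all }t\quad\Longrightarrow\quad[c]\le2[e].\tag{5}$$

All norms below are finite, because the algorithm has finitely many possible trajectories.

Multiplication by $P$ preserves means, so $A_t\bar y_t=A_{t-1}\bar y_{t-1}+a_t\bar z_t$. Define

$$d_t=\|\bar y_t-\bar x_t\|=\tau_t\|\bar z_t-\bar z_{t-1}\|,\qquad \beta_t=\frac{|\mathbf S_t-\mathbf 1S_t^\circ|}{a_t}.$$

**Lemma 2.** *Let $\ell_t\le f$ be affine functions with slopes $G_t$. Put $\Gamma_t=f-\ell_t$ and $\Gamma=\sum_{t=2}^TA_{t-1}\Gamma_t(\bar y_{t-1})\ge0$. Then, on every trajectory,*

$$A_T\big(F(\bar y_T)-F^*\big)+2L\sum_tA_td_t^2+\Gamma\le\frac{R^2}2+\sum_tA_t\Gamma_t(\bar y_t)+\frac1{4L}\sum_tA_t\beta_t^2 .$$

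*Proof.* The function

$$\psi_t(v)=\tfrac12\|v-x_0\|^2+\sum_{s\le t}a_s\ell_s(v)+A_tg(v)$$

is $\sigma_t$-strongly convex. Let $z_t^\circ$ be its minimizer and $\psi_t^*$ its minimum.

Let $\hat{\mathbf z}_t=\operatorname{prox}_{A_tg}(\mathbf 1x_0-\mathbf S_t)$ and $e^i=\mathbf S_t^{(i)}-S_t^\circ$. The row $\hat{\mathbf z}_t^{(i)}$ minimizes $\psi_t+\langle e^i,\cdot\rangle$. Therefore

$$\|\hat{\mathbf z}_t^{(i)}-z_t^\circ\|\le\frac{\|e^i\|}{\sigma_t},\qquad \psi_t(\hat{\mathbf z}_t^{(i)})-\psi_t^*\le\langle e^i,z_t^\circ-\hat{\mathbf z}_t^{(i)}\rangle\le\frac{\|e^i\|^2}{\sigma_t}.\tag{6}$$

The mean row of $\hat{\mathbf z}_t$ is $\bar z_t$. Strong convexity, Jensen's inequality and (3) give

$$\frac{\sigma_t}2\|\bar z_t-z_t^\circ\|^2\le\psi_t(\bar z_t)-\psi_t^*\le\frac{a_t^2\beta_t^2}{\sigma_t}\le\varepsilon_t:=\frac{A_t\beta_t^2}{8L}.$$

Set $\varepsilon_0=0$. Since $\psi_t=\psi_{t-1}+a_t(\ell_t+g)$, we obtain

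$$\begin{aligned}\psi_t^*+\varepsilon_t&\ge\psi_{t-1}^*+\frac{\sigma_{t-1}}2\|\bar z_t-z_{t-1}^\circ\|^2+a_t(\ell_t+g)(\bar z_t)\\&\ge\psi_{t-1}^*+\frac{\sigma_{t-1}}4\|\bar z_t-\bar z_{t-1}\|^2-\varepsilon_{t-1}+a_t(\ell_t+g)(\bar z_t).\end{aligned}$$

By (3), the squared term in the last line equals $2LA_td_t^2$. Now sum over $t$. We have $\psi_0^*=0$ and $\psi_T^*\le\psi_T(x^*)\le R^2/2+A_TF^*$. Convexity gives $\sum_ta_tg(\bar z_t)\ge A_Tg(\bar y_T)$. Finally,

$$\sum_ta_t\ell_t(\bar z_t)=\sum_t\big(A_t\ell_t(\bar y_t)-A_{t-1}\ell_t(\bar y_{t-1})\big)=A_Tf(\bar y_T)-\sum_tA_t\Gamma_t(\bar y_t)+\Gamma .$$

Combining these relations proves the claim. ∎

### 4.2 Consensus Error Bound

Let $u_t=|\Pi\mathbf x_t|$ and $\omega_t=|\Pi\mathbf y_t|+\tau_t|\Pi\mathbf z_t|$, with $\omega_0=0$.

**Lemma 3.** *We have $u_t\le\omega_{t-1}$ and $[\omega]\le\rho[\beta]/(2L)$. Consequently, $[u]\le\rho[\beta]/L$.*

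*Proof.* The first claim follows from step 1 and the monotonicity of $\tau_t$. By (2), (6) and (3),

$$\tau_t|\Pi\mathbf z_t|\le\rho\tau_t|\hat{\mathbf z}_t-\mathbf 1z_t^\circ|\le\frac{\rho\tau_ta_t\beta_t}{\sigma_t}\le\frac{\rho\beta_t}{8L}.$$

Step 4 then gives

$$\omega_t\le\rho|\Pi\mathbf y_{t-1}|+(1+\rho)\tau_t|\Pi\mathbf z_t|\le\rho\omega_{t-1}+\frac{\rho\beta_t}{4L}.$$

Now apply (5). ∎

In particular, $LA_T\mathbb E|\Pi\mathbf y_T|^2\le L[\omega]^2\le[\beta]^2/(4L)$. Adding this to Lemma 2 yields

$$A_T\,\mathbb E\mathcal E_T+2L[d]^2+\mathbb E\Gamma\le\frac{R^2}2+\sum_tA_t\,\mathbb E\Gamma_t(\bar y_t)+\frac{[\beta]^2}{2L}.\tag{7}$$

### 4.3 Proof of Theorem 1

We use the affine functions

$$\ell_t(v)=\frac1m\sum_i\Big(f_i(\mathbf x_t^{(i)})+\big\langle\nabla f_i(\mathbf x_t^{(i)}),v-\mathbf x_t^{(i)}\big\rangle\Big)-Mu_t^2 .$$

The next lemma shows that they lie below $f$. It also shows that the global constant $L$ multiplies $d_t^2$, while $M$ appears only with the consensus error.

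**Lemma 4.** *Under Assumptions 1 and 4, for every $v$,*

1. $\Gamma_t(v)\ge\nu|\mathbf 1v-\mathbf x_t|^2\ge0$;
2. $|\nabla\mathbf f(\mathbf 1v)-\nabla\mathbf f(\mathbf x_t)|\le3\sqrt{M\Gamma_t(v)}$;
3. $\Gamma_t(\bar y_t)\le Ld_t^2+2QMu_t^2$.

*Proof.* Let $B=\Gamma_t-Mu_t^2$. This is the mean of the local Bregman divergences, and it differs from $f$ by an affine function. Note that $\nu\le L/5\le M/5$.

(1) Let $c=(v+\bar x_t)/2$. The assumptions give

$$B(v)+B(\bar x_t)-2B(c)\ge\tfrac{5\nu}4\|v-\bar x_t\|^2,\qquad B(\bar x_t)\le\tfrac M2u_t^2,$$

$$2B(c)\ge-\nu|\mathbf 1c-\mathbf x_t|^2=-\nu\big(\tfrac14\|v-\bar x_t\|^2+u_t^2\big).$$

Hence $\Gamma_t(v)\ge\nu\|v-\bar x_t\|^2+(\frac M2-\nu)u_t^2\ge\nu|\mathbf 1v-\mathbf x_t|^2$.

(2) Each $f_i+\frac\nu2\|\cdot\|^2$ is convex and $(M+\nu)$-smooth. The standard lower bound on its Bregman divergence, together with (1), gives

$$|\nabla\mathbf f(\mathbf 1v)-\nabla\mathbf f(\mathbf x_t)+\nu(\mathbf 1v-\mathbf x_t)|^2\le2(M+\nu)\Big(B(v)+\frac\nu2|\mathbf 1v-\mathbf x_t|^2\Big)\le4M\Gamma_t(v).$$

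By (1) again, $\nu|\mathbf 1v-\mathbf x_t|\le\sqrt{M\Gamma_t(v)}$. The triangle inequality proves (2).

(3) The function $B$ is $L$-smooth, and $\|\nabla B(\bar x_t)\|=\|\nabla f(\bar x_t)-G_t\|\le Mu_t$. Thus

$$B(\bar y_t)\le\tfrac M2u_t^2+Mu_td_t+\tfrac L2d_t^2 .$$

Now use $Mu_td_t\le\frac L2d_t^2+\frac{QM}2u_t^2$ and $Q\ge1$. ∎

*Proof of Theorem 1.* Tracking preserves means, so $\bar s_t=G_t$ and $\beta_t=|\Pi\mathbf S_t|/a_t$. Put $\alpha_t=|\Pi\mathbf s_t|$. Let $\delta_1=\zeta$, and let $\delta_t=|\nabla\mathbf f(\mathbf x_t)-\nabla\mathbf f(\mathbf x_{t-1})|$ for $t\ge2$. Since $a_t$ increases,

$$\alpha_t\le\rho(\alpha_{t-1}+\delta_t),\qquad\beta_t\le\rho(\beta_{t-1}+\alpha_t).$$

By (5), $[\beta]\le4\rho^2[\delta]=[\delta]/(400Q^2)$.

For $t\ge2$, compare both gradients with $\nabla\mathbf f(\mathbf 1\bar y_{t-1})$. Lemma 4(2) gives

$$\delta_t\le3\sqrt{M\Gamma_t(\bar y_{t-1})}+M(d_{t-1}+u_{t-1}).$$

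Since $A_t\le4A_{t-1}$, it follows that

$$[\delta]\le\frac\zeta{\sqrt L}+6\sqrt{M\Gamma}+2M[d]+2M[u].$$

Lemma 3 gives $2M[u]\le[\beta]/20$. Therefore

$$[\beta]\le\frac1{300Q^2}\Big(\frac\zeta{\sqrt L}+6\sqrt{M\Gamma}+2M[d]\Big),$$

and squaring yields

$$\frac{[\beta]^2}L\le\frac{\zeta^2}{2M^2}+\Gamma+L[d]^2.\tag{8}$$

By Lemma 4(3) and Lemma 3, $\sum_tA_t\Gamma_t(\bar y_t)\le L[d]^2+[\beta]^2/(800L)$. So (7) implies

$$A_T\mathcal E_T+L[d]^2+\Gamma\le\frac{R^2}2+\frac{[\beta]^2}L .$$

Inserting (8) proves the error bound. Each iteration evaluates one new gradient and one proximal map, and it applies $P$ four times. ∎

### 4.4 Proof of Theorems 2 and 4

Now $\ell_t$ is the tangent of $f$ at $\bar x_t$, so that $\Gamma_t(\bar y_t)\le\frac L2d_t^2$. If $D\le12K$, then $\beta_t=0$, the error bound follows from (7), and an iteration takes $O(K)$ rounds. From now on, assume that $D>12K$.

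The first lemma uses the fact that a network of large diameter has many agents. This allows the sampling noise to average out.

**Lemma 5.** *We have $1/m\le\rho^{6H}$. For $1\le j\le3H$,*

$$\mathbb E\big|P^j\widetilde{\boldsymbol\Delta}_{s,r}-J\boldsymbol\Delta_{s,r}\big|^2\le\frac{2\rho^{2j}}{p_{r-s}}M^2\,\mathbb E|\mathbf x_{s,r}-\mathbf x_{s,r-1}|^2 .$$

*Proof.* The matrix $P^{6H}$ is a polynomial in $W$ of degree at most $6HK<D/2+6K<D$. It therefore has a zero entry, which gives $1/m\le\|P^{6H}-J\|_2\le\rho^{6H}$.

Condition on all draws before iteration $r$. This fixes $\boldsymbol\Delta=\boldsymbol\Delta_{s,r}$. The rows of $\widetilde{\boldsymbol\Delta}$ are then independent, with means $\boldsymbol\Delta^{(i)}$ and second moments $\|\boldsymbol\Delta^{(i)}\|^2/p_{r-s}$. The matrices $(P^j-J)\widetilde{\boldsymbol\Delta}$ and $J(\widetilde{\boldsymbol\Delta}-\boldsymbol\Delta)$ are orthogonal. So the conditional mean square of their sum is at most $(\rho^{2j}+1/m)|\boldsymbol\Delta|^2/p_{r-s}$. Finally, $1/m\le\rho^{2j}$ and $|\boldsymbol\Delta|\le M|\mathbf x_{s,r}-\mathbf x_{s,r-1}|$. ∎

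The second lemma shows that the change between consecutive guesses contains no momentum term. Put $h_t=d_t+\omega_t+\omega_{t-1}$.

**Lemma 6.** *If $r=s-k>r_s$ with $k\ge0$, then*

$$|\mathbf x_{s,r}-\mathbf x_{s,r-1}|\le(k+2)h_{r-1}.$$

*If $0\le k<2H$, then $|\mathbf x_{s,s+k}-\mathbf 1\bar x_s|\le\rho^k\omega_{s-1}$.*

*Proof.* We have $A_{r-1}\bar y_{r-1}=A_{r-2}\bar y_{r-2}+a_{r-1}\bar z_{r-1}$. Hence the mean rows of the two guesses differ by

$$\Big(1-\frac{A_{r-2}}{A_s}\Big)(\bar z_{r-1}-\bar z_{r-2}).$$

The coefficient is at most $\sum_{l=r-1}^s\tau_l\le(k+2)\tau_{r-1}$, so this difference has norm at most $(k+2)d_{r-1}$. The same estimate of the coefficient of $\mathbf z$ gives

$$|\Pi\mathbf x_{s,r}|\le(k+1)\omega_{r-1},\qquad|\Pi\mathbf x_{s,r-1}|\le(k+2)\omega_{r-2}.$$

This proves the first claim. The second follows from (2) and $u_s\le\omega_{s-1}$. ∎

**Lemma 7.** *Estimator II satisfies $[\beta]\le\frac12\big(L[d]+\sqrt L\,\zeta/M\big)$. The term with $\zeta$ is absent unless the gossip start is used.*

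*Proof.* In this proof, $d_t,\omega_t,h_t,\beta_t$ denote the root mean squares of these variables, which does not change their norms $[\cdot]$. We bound all errors in root mean square and add them by Minkowski's inequality.

First suppose that $b_s$ is exact. Let $t=s+n$ with $0\le n<2H$. The differences $\boldsymbol\Delta_{s,r}$ telescope, so

$$\mathbf 1b_s+\mathbf q_{s,t}-\mathbf 1G_s=\big(J\nabla\mathbf f(\mathbf x_{s,t})-\mathbf 1G_s\big)+\sum_{r=r_s+1}^t\big(P^{t-r+1}\widetilde{\boldsymbol\Delta}_{s,r}-J\boldsymbol\Delta_{s,r}\big).$$

Every exponent $t-r+1$ is at most $n+H\le3H$. Lemmas 5 and 6 therefore give the following bounds.

- The first bracket is at most $M\rho^n\omega_{s-1}$.
- The summand with $r=s+k$, where $1\le k\le n$, is at most
$$\sqrt6\,2^{k/2}\rho^{n-k+1}M\cdot2\rho^{k-1}\omega_{s-1}\le5\cdot2^{k/2}\rho^nM\omega_{s-1}.$$
- The summand with $r=s-k$, where $k\ge0$, is at most
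$$\sqrt6\,2^{k/2}\rho^{n+k+1}M(k+2)h_{s-k-1}\le5\cdot3^k\rho^{n+k+1}Mh_{s-k-1}.$$

Note that $1+5\sum_{k=1}^n2^{k/2}\le10^n$. The first sum in (4) has no error, and $a_s\le a_t$. Hence

$$\beta_t\le M\sum_{n\ge0}(10\rho)^n\omega_{t-n-1}+5M\sum_{n,k\ge0}3^k\rho^{n+k+1}h_{t-n-k-1}.$$

A delay by $j$ steps costs a factor $2^j$ in the norm. Since $\rho\le1/40$ and $[h]\le[d]+3[\omega]$,

$$[\beta]\le\frac{2M}{1-20\rho}[\omega]+\frac{10M\rho}{(1-2\rho)(1-6\rho)}[h]\le5M[\omega]+13M\rho[d].$$

The gossip start adds at most $T\rho^T\zeta$ to each $\beta_t$. Since $\sum_tA_t\le4^T/(8L)$, it adds at most

$$\frac{T(2\rho)^T\zeta}{\sqrt{8L}}\le\frac{\rho\zeta}{\sqrt L}$$

to the bound on $[\beta]$. Lemma 3 gives $5M[\omega]\le[\beta]/16$. Altogether,

$$\frac{15}{16}[\beta]\le\frac{13}{40}L[d]+\frac{\sqrt L\,\zeta}{40M},$$

which proves the lemma. ∎

*Proof of Theorem 2.* Lemma 7 gives $[\beta]^2/(2L)\le\frac14(L[d]^2+\zeta^2/M^2)$. Also, $\sum_tA_t\mathbb E\Gamma_t(\bar y_t)\le\frac L2[d]^2$. Substituting both bounds into (7) proves the error bound.

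In iteration $r$, an agent evaluates at most four gradients: one for $b_{r+H}$, one for $G_{r-H}$, and two for its sampled correction. The iteration applies $P$ to four batches, namely the guesses, the matrices $\mathbf q_{s,r}$, and the inputs of steps 3 and 4. With the appended rounds, it takes $28K$ rounds.

Initialization takes $O(D)=O(KT)$ rounds if $H\le T$, and $KT$ rounds with the gossip start. Only $O(H)$ indices $s$ are active at any time, and $H\le\log m$ by Lemma 5. This bounds the message length.

Finally, $O(D)$ additional rounds suffice to avoid the gossip start and to compute $\bar y_T$ by a tree average. ∎

*Proof of Theorem 4.* Put $K=\lceil\chi\log(40Q)\rceil$, and replace each application of $P$ by the next $K$ mixing matrices. Their product satisfies (2). The proofs above remain valid when powers of $P$ are replaced by products of such matrices, except for the tree averages and the first claim of Lemma 5.

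To handle these, let $n_0$ be the least integer with $\rho^{n_0}<1/m$, and put $D=n_0K$. Any product of $D$ mixing matrices lies at spectral distance less than $1/m$ from $J$, so all its entries are positive. Thus forwarding all local vectors, labelled by their owners, computes an exact average in $D$ rounds. This replaces the tree average. If $D>12K$, then $6HK<D$ as before. Hence $6H<n_0$, and $1/m\le\rho^{6H}$ by the choice of $n_0$. ∎

## 5 Conclusion and Future Work

We have determined the gradient and round complexities of decentralized composite optimization in terms of $L$, $M$, $\mu$ and $\chi$, and one algorithm attains both. Local smoothness costs a factor $\log(2M/L)$ in communication and nothing in computation. Nonconvexity of the local functions does not change the order of either complexity.

For convex $f_i$, the optimum is attained by deterministic gossip with one vector per message. For nonconvex $f_i$, our result is optimal in rounds, but we do not claim that it reduces the total number of transmitted vectors. We do not know whether the same round bound is attainable in that case with $O(1)$ vectors per message. We have also not optimized the constants. With the present ones, the prefetching branch is entered only on very large networks, and its role is to make the bound uniform in $m$.

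## Appendix A: The Lower Bound

We use the linear-span model of Scaman et al. (2017), with proximal calls added. Each agent has a memory, which is a subspace and is initially $\{0\}$. At no cost, it may enlarge this memory by $\nabla f_i(x)$ or $\operatorname{prox}_{\gamma g}(x)$ for any $x$ in the memory. In one round, it may add the entire memories of its neighbors. Both versions of Algorithm 1 belong to this model when $x_0=0$.

The proof splits Nesterov's quadratic between two distant groups of agents, as Scaman et al. do. For $\mu>0$ the result is not new, and we include it to make Remark 1 self-contained.

**Proposition 5.** *Let $\chi\ge64$, $M\ge L\ge\mu>0$ and $R>0$, and let $N\ge1$ be an integer. There are a network with $1-\lambda_2(W)=1/\chi$ and convex quadratics $f_i$ satisfying Assumption 1 with the following properties. With $g=\frac\mu2\|\cdot\|^2$, we have $\|x^*\|=R$ and $\zeta\le4MR$. After fewer than $\frac1{16}N\sqrt\chi\log_2(2Q)$ rounds, every $x$ in the span of all memories satisfies*

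$$F(x)-F^*\ge\frac{\mu R^2}4e^{-8N\sqrt{\mu/L}} .$$

*Proof.* **The network.** Let $q=\lfloor\sqrt\chi/8\rfloor$ and $h=\lfloor\log_2(2Q)\rfloor$. For $|j|<(h+1)q$, take a layer of $n_j=2^{h-\lfloor|j|/q\rfloor}$ agents. Then $m\le8Qq$. Join consecutive layers completely, with edge weights $1/\max\{n_j,n_{j+1}\}$. The weighted degrees lie in $[\frac12,2]$, so the Laplacian satisfies $\mathcal L\preceq4I$.

On vectors that sum to zero in every layer, $\mathcal L$ acts by multiplication by the degrees. So its eigenvalues on that subspace are at least $\frac12$. On a vector with constant value $v_j$ in layer $j$, its quadratic form is $\sum_j\min\{n_j,n_{j+1}\}(v_{j+1}-v_j)^2$. Put

$$c_j=v_j-v_0,\qquad V=\sum_{j\ge1}n_jc_j^2,\qquad E=\sum_{r\ge1}n_r(c_r-c_{r-1})^2 .$$

Since $\sum_{j\ge r}n_j\le2qn_r$ and $n_r\le n_{r-1}$ for $r\ge1$, the Cauchy–Schwarz inequality gives

$$V=\sum_{r\ge1}(c_r^2-c_{r-1}^2)\sum_{j\ge r}n_j\le4q\sqrt{EV}.$$

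Thus $V\le16q^2E$, and the same holds for the negative layers. Hence the least positive eigenvalue $\lambda$ of $\mathcal L$ is at least $1/(16q^2)\ge4/\chi$. The matrix $W=I-\mathcal L/(\lambda\chi)$ satisfies Assumption 3 and has spectral gap $1/\chi$.

Let $U_+$ and $U_-$ consist of the layers with $j\ge hq$ and $j\le-hq$, respectively. Each set has $q$ agents, and their distance is $2hq\ge\frac1{16}\sqrt\chi\log_2(2Q)$.

**The functions.** Let $d=2N$ and $c=L/16$. Define $\theta\in(0,1)$ by $\theta+\theta^{-1}=2+\mu/c$. Then $\theta\ge1/18$ and $\theta\ge e^{-4\sqrt{\mu/L}}$. For $x=(\xi_1,\dots,\xi_d)$ and a constant $\xi_0>0$, put

$$f(x)=\frac c2\sum_{j=0}^{d-1}(\xi_j-\xi_{j+1})^2+\frac c2(1-\theta)\xi_d^2 .$$

Let $\phi_-$ collect the summands with odd $j$, and let $\phi_+=f-\phi_-$. Both functions are convex and $2c$-smooth. Set $f_i=\frac mq\phi_\pm$ for $i\in U_\pm$, and $f_i=0$ otherwise. Their average is $f$, and Assumption 1 holds.

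The optimality conditions give $\xi_j^*=\xi_0\theta^j$. Choose $\xi_0$ so that $\|x^*\|=R$. Then $\xi_0\le18R$, and $\zeta^2\le\frac mqc^2\xi_0^2\le16M^2R^2$.

**Progress.** Let $E_j$ be the span of the first $j$ coordinate vectors. A local operation can leave $E_j$ only at an agent that holds the summand $(\xi_j-\xi_{j+1})^2$. Consecutive summands belong to the opposite sets $U_\pm$. So, after some memory first leaves $E_{j-1}$, at least $2hq$ rounds pass before any memory leaves $E_j$.

Within the stated number of rounds, all memories therefore lie in $E_N$. For $x\in E_N$,

$$F(x)-F^*\ge\frac\mu2\sum_{j>N}(\xi_j^*)^2=\frac{\mu R^2}2\cdot\frac{\theta^{2N}}{1+\theta^{2N}}\ge\frac{\mu R^2}4e^{-8N\sqrt{\mu/L}} .\qquad∎$$

When $\mu R^2/\epsilon$ exceeds a large constant, the proposition gives the lower bound of Remark 1 directly. Otherwise, including the case $\mu=0$, take $N$ to be a sufficiently small constant multiple of $\sqrt{LR^2/\epsilon}$, and apply the proposition with strong convexity constant $L/N^2\ge\mu$. The error is then at least $e^{-8}LR^2/(4N^2)>\epsilon$.

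## References

- N. Kluger, A. Attia and T. Koren (2026). Near-optimal decentralized stochastic convex optimization over networks. arXiv:2606.04757.
- D. Kovalev, A. Salim and P. Richtárik (2020). Optimal and practical algorithms for smooth and strongly convex decentralized optimization. arXiv:2006.11773.
- H. Li and Z. Lin (2021). Accelerated gradient tracking over time-varying graphs for decentralized optimization. arXiv:2104.02596.
- C. Liu, Z. Zhou, J. Pei, Y. Zhang and Y. Shi (2021). Decentralized composite optimization in stochastic networks: a dual averaging approach with linear convergence. arXiv:2106.14075.
- A. Nedić, A. Olshevsky and W. Shi (2017). Achieving geometric convergence for distributed optimization over time-varying graphs. *SIAM Journal on Optimization* 27.
- Y. Nesterov (2004). *Introductory Lectures on Convex Optimization.* Kluwer.
- C.-H. Rhee and P. Glynn (2015). Unbiased estimation with square root convergence for SDE models. *Operations Research* 63.
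- K. Scaman, F. Bach, S. Bubeck, Y. T. Lee and L. Massoulié (2017). Optimal algorithms for smooth and strongly convex distributed optimization in networks. *ICML*; arXiv:1702.08704.
- P. Tseng (2008). On accelerated proximal gradient methods for convex-concave optimization. Manuscript.
- D. Yarmoshik and M. Klimenko (2026). A communication complexity lower bound for nonuniformly convex consensus optimization. arXiv:2606.12675. The note on static networks is their reference [KovKupRog26]; we know it only through their account.
- H. Ye and X. Chang (2023). Optimal decentralized composite optimization for convex functions. arXiv:2312.15845.
- H. Ye, L. Luo, Z. Zhou and T. Zhang (2023). Multi-consensus decentralized accelerated gradient descent. *Journal of Machine Learning Research* 24; arXiv:2005.00797.
- B. Ying, K. Yuan and A. H. Sayed (2018). Supervised learning under distributed features. arXiv:1805.11384.
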